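\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}

\title[A Short Proof of Discrete Stein--Wainger]{Discrete Analogues in Harmonic Analysis: A Short Proof of the Discrete Stein--Wainger Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathscr{P}_{d,D}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{abstract}
We give a short proof of Krause's theorem that a discrete Calder\'on--Zygmund operator, maximally truncated and maximally modulated by the real polynomials of degree at most $d$ with no linear term, is bounded on $\ell^p(\Z^D)$ for all $1<p<\infty$. All of the decay comes from one $TT^*$ estimate, which treats every scale at once. The proof does not use major arc approximations of multipliers, Ionescu--Wainger theory, or the Euclidean theorem of Stein and Wainger. It relies on classical Calder\'on--Zygmund theory, and the exponential sum estimates it needs are proved in full.
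\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\ge2$ and $D\ge1$. The subject of this paper is the operator
\begin{equation}\label{e:op}
\mathcal{C}f(x):=\sup_{P\in\PP,\ N}\Big|\sum_{0<|m|\le N}f(x-m)K(m)e^{2\pi iP(m)}\Big|,\qquad x\in\Z^D.
\end{equation}
Here $\PP$ is the space of real polynomials $\sum_{2\le|\alpha|\le d}\lambda_\alpha x^\alpha$ in $D$ variables, and $K$ is a complex-valued $C^1$ function on $\R^D\smallsetminus\{0\}$ with
\begin{equation}\label{e:cz}
|K(x)|\le|x|^{-D},\qquad|\nabla K(x)|\le|x|^{-D-1},\qquad\sup_{0<r<R}\Big|\int_{r\le|x|\le R}K(x)\,dx\Big|\le1.
\end{equation}

\subsection{History}
Stein and Wainger \cite{SW} proved that the analogue of \eqref{e:op} on $\R^D$ is bounded on $L^p$ for $1<p<\infty$. Their proof uses $TT^*$ and the following observation: if $P,P'\in\PP$, then the linear part of $m\mapsto P(v+m)-P'(m)$ is $\nabla P(v)\cdot m$, which does not involve $P'$. If linear terms are allowed, the problem contains Carleson's theorem \cite{C} and calls for time-frequency analysis. That case was settled by Lie \cite{Lie} and Zorin-Kranich \cite{ZK}.

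\subsection{Discrete Harmonic Analysis}
On the integers, Krause and Lacey \cite{KL} treated the phases $\lambda m^2$ with $\lambda$ in a restricted set. Krause and Roos \cite{KR1,KR2} treated the full one-parameter families $\lambda|m|^{2n}$, and Krause \cite{K} then bounded \eqref{e:op}.

The proof in \cite{K} removes the most oscillatory scales by a single-scale $TT^*$ argument. It approximates the remaining multipliers by the circle method, and controls the errors by a Sobolev embedding in the coefficients of $P$. The main terms require two more $TT^*$ arguments, the Ionescu--Wainger multiplier theorem \cite{IW}, a multi-frequency maximal inequality from \cite{KR2}, the sampling principle of \cite{MSW}, and the theorem of \cite{SW}. We know of no other proof of the full result. The later paper \cite{K2} obtains variational estimates for $D=1$ by metric chaining, but it imports the arithmetic reductions and the $\ell^p$ bounds of \cite{K}.

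\subsection{Main Results}
We give a new proof of the main theorem of \cite{K}.

\begin{mthm}[Krause]\label{t:main}
If $K$ satisfies \eqref{e:cz} and $1<p<\infty$, then
\[
\|\mathcal{C}f\|_{\ell^p(\Z^D)}\lesssim_{d,D,p}\|f\|_{\ell^p(\Z^D)}.
\]
\end{mthm}

As in \cite{K}, we group the dyadic scales by the arithmetic complexity of $P$, which we call its \emph{height}. On all but $O(s+1)$ of the scales where the height is about $2^s$, we can replace $P$ by one rational polynomial with denominator at most $2^{s+1}$. Three estimates then finish the proof.

\begin{enumerate}
\item The maximal \emph{average}, taken over all scales and all phases of height $\gtrsim2^s$, has norm $O(2^{-cs})$ on $\ell^2$. We prove this by running the argument of \cite{SW} directly on $\Z^D$. The corresponding estimate in \cite[\S4]{K} is for one scale at a time. Lemma \ref{l:translates} is what allows two different scales to interact.
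\item On $\ell^2$, the maximal \emph{singular integral} with rational phases is controlled by the same maximal average. This is Cotlar's inequality, combined with an $\ell^2$ form of the factorization of multipliers used in \cite{KR1,KR2,K}.
\item There are only $2^{O(s+1)}$ rational phases modulo $1$, translates included. So the classical $\ell^r$-valued inequality for singular integrals, with $r$ large, bounds the operator in (2) on $\ell^p$ with a loss of $2^{\epsilon s}$. This takes the place of Ionescu--Wainger theory.
\end{enumerate}

Dominating a finite maximum by an $\ell^r$ norm is a standard device. A related endpoint estimate for finitely many modulations on $\R$ appears in \cite{FKL}.

\subsection{Structure}
Section \ref{s:cz} states the classical input. Section \ref{s:exp} defines the height and proves two non-concentration lemmas. Section \ref{s:op} decomposes $\mathcal{C}$ and proves (1). Section \ref{s:an} proves (2) and (3), and deduces Theorem \ref{t:main}. Appendix \ref{s:app} proves the form of Weyl's inequality that we use.

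\subsection{Notation}
We write $e(t):=e^{2\pi it}$ and $\|t\|_\T:=\operatorname{dist}(t,\Z)$, and $\ee_1,\dots,\ee_D$ are the coordinate vectors. The constants $C\ge1$ and $c>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$, $D$ and any subscripts. They may change from line to line. The parameter $\delta$ always lies in $(0,1/2]$, so constant factors can be absorbed into $\delta^{-C}$.

For a function $u$ on $\Z^D$ and a polynomial $P$, set
\[
u^P(m):=u(m)e(P(m)),\qquad\Delta u(m):=\max_i|u(m+\ee_i)-u(m)|,\qquad\widehat u(\xi):=\sum_mu(m)e(-m\cdot\xi).
\]
The Hardy--Littlewood maximal function is $Mf(x):=\sup_{R\ge1}R^{-D}\sum_{|m|\le R}|f(x-m)|$.

For $R\ge1$, an \emph{$R$-bump} is a function $w$ on $\Z^D$, supported in $\{|m|\le R\}$, with $|w|\le R^{-D}$ and $\Delta w\le R^{-D-1}$. If $w$ is an $R$-bump, $w'$ is an $r$-bump, $r\le R$ and $v\in\Z^D$, then
\begin{equation}\label{e:product}
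\tfrac12R^D\,w(v+\cdot)\,\overline{w'}\quad\text{is an $r$-bump.}
\end{equation}

Fix a smooth $\chi$ with $\mathbf{1}_{|x|\le1/2}\le\chi\le\mathbf{1}_{|x|<1}$. For $j\ge0$ put $K_j(m):=K(m)\chi(2^{-j}m)$, with $K_j(0):=0$. Then $K_0=0$ on $\Z^D$, and for $j\ge1$ the function $\psi_j:=K_j-K_{j-1}$ is $O(1)$ times a $2^j$-bump.

\section{A Review of Calder\'on--Zygmund Theory}\label{s:cz}

Let $M^\R$ be the Hardy--Littlewood maximal operator on $\R^D$, and let
\[
T^\R_*F(y):=\sup_{0<r<R}\Big|\int_{r\le|t|\le R}F(y-t)K(t)\,dt\Big|.
\]
Besides the maximal theorem and Riesz--Thorin interpolation, we quote one textbook result.

\begin{thm}\label{t:vv}
Let $K$ satisfy \eqref{e:cz}, and let $1<p,r<\infty$. For $U=M^\R$ and for $U=T^\R_*$,
\[
\Big\|\Big(\sum_i|UF_i|^r\Big)^{1/r}\Big\|_{L^p(\R^D)}\lesssim_{p,r}\Big\|\Big(\sum_i|F_i|^r\Big)^{1/r}\Big\|_{L^p(\R^D)}.
\]
\end{thm}

For $M^\R$ this is due to Fefferman and Stein \cite{FS}. For a singular integral $T$ with kernel $K$ it is due to Benedek, Calder\'on and Panzone \cite{BCP}. Cotlar's inequality $T^\R_*F\lesssim M^\R(TF)+M^\R F$ then gives it for $T^\R_*$. All of this is in \cite[Chapter 5]{G}.

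We use it through the discrete operator $T_*f:=\sup_j|K_j*f|$.

\begin{cor}\label{c:finite}
Let $\Phi$ be a finite set of functions on $\Z^D$ that are bounded by $1$. For $1<p,r<\infty$,
\[
\big\|\max_{\phi\in\Phi}T_*(\phi f)\big\|_p\lesssim_{p,r}|\Phi|^{1/r}\|f\|_p.
\]
In particular,
\begin{equation}\label{e:mult}
\sup_{j,\xi}|\widehat{K_j}(\xi)|\lesssim1.
\end{equation}
\end{cor}

\begin{proof}
Given $h$ on $\Z^D$, let $F(y):=h(x)$ for $y\in x+[0,1)^D$. For such $y$, the integral $\int_{1\le|t|\le2^j}F(y-t)K(t)\,dt$ is a linear combination of the values $h(x-m)$. By \eqref{e:cz}, its coefficients are
\[
K_j(m)+O\big((1+|m|)^{-D-1}+2^{-jD}\mathbf{1}_{|m|\lesssim2^j}\big).
\]
Hence $T_*h(x)\lesssim T^\R_*F(y)+M^\R F(y)$, and $T_*$ inherits the inequality of Theorem \ref{t:vv}. Now bound the maximum by the $\ell^r(\Phi)$ norm, and use $(\sum_\phi|\phi f|^r)^{1/r}\le|\Phi|^{1/r}|f|$. The case $\Phi=\{1\}$, $p=2$ gives \eqref{e:mult} by Plancherel's theorem.
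\end{proof}

\section{Exponential Sums and Sublevel Estimates}\label{s:exp}

The following is a variant of the coefficient norm of \cite[\S3]{K}.

\begin{definition}
Let $Q=\sum_\alpha\lambda_\alpha x^\alpha$ be a real polynomial of degree at most $d$. Its \emph{height} at scale $R\ge1$ is
\[
H_R(Q):=\min_{q\in\Z,\ q\ge1}\Big(q+\sum_{\alpha\ne0}\|q\lambda_\alpha\|_\T R^{|\alpha|}\Big).
\]
We also set $\|Q\|_R:=\sum_{\alpha\ne0}|\lambda_\alpha|R^{|\alpha|}$.
\end{definition}

The height is nondecreasing in $R$. Taking $q=1$ shows that
\begin{equation}\label{e:triv}
1\le H_R(Q)\lesssim R^d,\qquad H_R(Q)\le1+\|Q\|_R.
\end{equation}
Multiplying denominators shows that, for integers $l\ge1$,
\begin{equation}\label{e:submult}
H_R(Q\pm Q')\le H_R(Q)H_R(Q'),\qquad H_R(Q)\le l\,H_R(lQ).
\end{equation}
Finally, let $P\in\PP$ and let $q$ attain the minimum. Rounding each coefficient to the nearest multiple of $1/q$ gives $A,S\in\PP$ with
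\begin{equation}\label{e:split}
P=A+S,\qquad qA\in\Z[x_1,\dots,x_D],\qquad H_R(P)=q(1+\|S\|_R).
\end{equation}

We need Weyl's inequality in the following well-known form; compare \cite[\S4]{GT} and \cite[Appendix A]{K}.

\begin{thm}\label{t:weyl}
Let $Q$ be a real polynomial of degree at most $d$, and let $w$ be an $R$-bump. If $|\sum_mw(m)e(Q(m))|\ge\delta$, then $H_R(Q)\le\delta^{-C}$.
\end{thm}

The next two lemmas use this theorem only in degree at most $d-1$. In Appendix \ref{s:app} they supply the inductive step of its proof.

\subsection{Sublevel Estimates}
The first lemma follows the treatment of strongly recurrent polynomials by Green and Tao \cite[\S4]{GT}. Similar estimates appear in \cite[\S3]{K}.

\begin{lemma}\label{l:sub}
Let $G=\sum_\beta\gamma_\beta x^\beta$ be a real polynomial of degree at most $d-1$, and let $1\le r\le R$. Suppose that $\|G(v)\|_\T\le(\delta r)^{-1}$ for at least $\delta R^D$ lattice points $|v|\le2R$. Then either $r\le\delta^{-C}$, or there is a positive integer $q\le\delta^{-C}$ with
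\[
\|q\gamma_\beta\|_\T\le\delta^{-C}r^{-1}R^{-|\beta|}\qquad\text{for all }\beta\ne0.
\]
\end{lemma}

\begin{proof}
Let $L:=\lceil C_0/\delta\rceil$, where $C_0$ is a large constant, and let $k_0:=\lfloor\delta r/(2L)\rfloor$. The Fej\'er kernel $F(t):=\sum_{|l|<L}(1-|l|/L)e(lt)$ is nonnegative, and $F(t)\gtrsim L$ when $\|t\|_\T\le1/(2L)$. Let $w$ be the $4R$-bump $(4R)^{-D}(1-|v|/(4R))_+$. For each integer $1\le k\le k_0$, the hypothesis gives
\[
\delta L\lesssim\sum_vw(v)F(kG(v))\lesssim1+L\max_{0<l<L}\Big|\sum_vw(v)e(lkG(v))\Big|.
\]
If $C_0$ is large, the maximum is $\gtrsim\delta$. By Theorem \ref{t:weyl} and \eqref{e:submult}, we get $H_R(kG)\le B$, where $B=\delta^{-C}$ does not depend on $k$. So there are positive integers $q_k\le B$ with
\[
\|q_kk\gamma_\beta\|_\T\le BR^{-|\beta|}\qquad(1\le k\le k_0,\ \beta\ne0).
\]

We may assume that $r\ge\max\{4B^3,2L/\delta\}$, since otherwise the first alternative holds. Then $k_0\ge1$ and $k_0\gtrsim\delta^2r$. Fix $\beta\ne0$, and put $\theta:=\|q_1\gamma_\beta\|_\T$ and $\epsilon:=B^2R^{-|\beta|}$. We have $\theta\le\epsilon$, and
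\[
\|q_kk\theta\|_\T=\|q_1q_kk\gamma_\beta\|_\T\le\epsilon\qquad(1\le k\le k_0).
\]
If $k\le k_0$ and $(k-1)\theta\le\epsilon$, then $q_kk\theta\le2B\epsilon\le1/2$, and so $k\theta\le q_kk\theta=\|q_kk\theta\|_\T\le\epsilon$. By induction $k_0\theta\le\epsilon$. This is the second alternative, with $q=q_1$.
\end{proof}

The second lemma is where the absence of linear terms is used. Both the polynomial $P_v$ and the scale $r_v$ may depend on $v$ in any way.

\begin{lemma}\label{l:translates}
Let $P\in\PP$ and $R\ge1$, and let $E$ be a set of at least $\delta R^D$ lattice points $|v|\le2R$. Suppose that for each $v\in E$ we are given $P_v\in\PP$ and $1\le r_v\le R$ with
\[
H_{r_v}\big(P(v+\cdot)-P_v\big)\le\delta^{-1}.
\]
Then $H_{r_v}(P_v)\le\delta^{-C}$ for some $v\in E$.
\end{lemma}

\begin{proof}
Choose $v_0\in E$ so that $r:=r_{v_0}$ is minimal. We prove the conclusion for $v_0$. By \eqref{e:triv}, we may assume that $r$ exceeds any fixed power of $\delta^{-1}$.

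The linear coefficients of $P(v+\cdot)-P_v$ are the numbers $\partial_iP(v)$. Since $r\le r_v$, the pigeonhole principle gives one $q_0\le\delta^{-1}$ such that
\[
\max_i\|q_0\,\partial_iP(v)\|_\T\le(\delta r)^{-1}
\]
for at least $\delta^2R^D$ points $v\in E$. Apply Lemma \ref{l:sub} to each $q_0\partial_iP$, with $\delta^2$ in place of $\delta$, and call the resulting integer $q_i$. Put $q:=d!\,q_0q_1\cdots q_D\le\delta^{-C}$.

Write $P=\sum_\alpha\lambda_\alpha x^\alpha$. If $|\alpha|\ge2$ and $\alpha_i\ge1$, then $q_0\alpha_i\lambda_\alpha$ is the coefficient of the nonconstant monomial $x^{\alpha-\ee_i}$ in $q_0\partial_iP$. Hence
\[
\|q\lambda_\alpha\|_\T\le\delta^{-C}r^{-1}R^{1-|\alpha|}\qquad\text{for all }\alpha.
\]
The coefficient of $x^\beta$ in $P(v_0+x)$ is $\mu_\beta=\sum_{\alpha\ge\beta}\binom\alpha\beta v_0^{\alpha-\beta}\lambda_\alpha$. As $v_0\in\Z^D$ and $|v_0|\le2R$,
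\[
\|q\mu_\beta\|_\T\le\delta^{-C}r^{-1}R^{1-|\beta|}\le\delta^{-C}r^{-|\beta|}\qquad(\beta\ne0).
\]
Thus $H_r(P(v_0+\cdot))\le\delta^{-C}$. The hypothesis at $v_0$ and \eqref{e:submult} now give $H_r(P_{v_0})\le\delta^{-C}$.
\end{proof}

\section{The Discrete Stein--Wainger Operator}\label{s:op}

For each integer $s\ge0$ we define two operators. The first is the maximal average
\[
\mathcal{M}_sf:=\sup\big\{|w^P*f|:\ R\ge1,\ w\text{ an $R$-bump},\ P\in\PP,\ H_R(P)\ge2^{s-1}\big\}.
\]
Clearly $\mathcal{M}_sf\le Mf$. The second is the maximal singular integral with rational phases,
\[
\mathcal{R}_sf:=\sup_{A,a,b}|(K_b-K_a)^A*f|.
\]
This supremum is over all $A\in\PP$ and integers $a,b$ such that
\begin{equation}\label{e:adm}
2s+4\le a\le b,\qquad H_{2^a}(A)\ge2^{s-1},\qquad qA\in\Z[x_1,\dots,x_D]\ \text{ for an integer }1\le q\le2^{s+1}.
\end{equation}

\begin{proposition}\label{p:dec}
At every point of $\Z^D$,
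\[
\mathcal{C}f\lesssim Mf+\sum_{s\ge0}\big((s+1)\mathcal{M}_sf+\mathcal{R}_sf\big).
\]
\end{proposition}

\begin{proof}
Fix $P\in\PP$ and $N\ge1$, and let $2^J\le N<2^{J+1}$. Up to an error $O(Mf)$, the sum in \eqref{e:op} equals $\sum_{j=1}^J\psi_j^P*f$. Since the height is monotone in the scale, the sets
\[
I_s:=\{1\le j\le J:\ 2^s\le H_{2^j}(P)<2^{s+1}\},\qquad s\ge0,
\]
partition $\{1,\dots,J\}$ into intervals.

Fix $s$ and put $n:=2s+4$. The first $n$ and the last $n$ elements of $I_s$ contribute $O((s+1)\mathcal{M}_sf)$. If any elements remain, they form an interval $a<j\le b$, where $a\ge n$ and both $a$ and $b+n$ lie in $I_s$. Write $P=A+S$ as in \eqref{e:split}, at scale $2^{b+n}$. Then $q\le2^{s+1}$, and
\[
\|S\|_{2^j}\le2^{j-b-n}\|S\|_{2^{b+n}}\le2^{j-b-s}\qquad(j\le b).
\]
In particular $H_{2^a}(S)\le2$, so $H_{2^a}(A)\ge H_{2^a}(P)/2\ge2^{s-1}$ by \eqref{e:submult}. Thus \eqref{e:adm} holds. On the support of $\psi_j$ we have $|e(P)-e(A)|\lesssim\|S\|_{2^j}$, and therefore
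\[
\Big|\sum_{a<j\le b}\psi_j^P*f\Big|\le|(K_b-K_a)^A*f|+C\sum_{j\le b}2^{j-b-s}Mf\lesssim\mathcal{R}_sf+2^{-s}Mf.
\]
Now sum over $s$.
\end{proof}

The next proposition is the only source of decay in the proof.

\begin{proposition}\label{p:avg}
For all $s\ge0$, we have $\|\mathcal{M}_sf\|_2\lesssim2^{-cs}\|f\|_2$.
\end{proposition}

\begin{proof}
Since $\mathcal{M}_sf\le Mf$, we may assume that $s$ is large. Let $X\subset\Z^D$ be finite. For each $x\in X$ choose $R_x\ge1$, an $R_x$-bump $w_x$, and $P_x\in\PP$ with $H_{R_x}(P_x)\ge2^{s-1}$. It suffices to bound the operator $Tf(x):=(w_x^{P_x}*f)(x)$ from $\ell^2(\Z^D)$ to $\ell^2(X)$, uniformly in these choices. The kernel of $TT^*$ is
\[
\mathcal{K}(x,z)=\sum_mw_x(v+m)\overline{w_z(m)}\,e\big(P_x(v+m)-P_z(m)\big),\qquad v:=x-z.
\]
Since $|\mathcal{K}|$ is symmetric, every $g\in\ell^2(X)$ satisfies
\begin{equation}\label{e:TT}
\|T^*g\|_2^2\le2\sum_{x\in X}|g(x)|\sum_{z\in X:\ R_z\le R_x}|\mathcal{K}(x,z)||g(z)|.
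\end{equation}

Fix $x$. If $R_z\le R_x$, then $|\mathcal{K}(x,z)|\lesssim R_x^{-D}\mathbf{1}_{|v|\le2R_x}$. Consider the exceptional set
\[
E_x:=\{x-z:\ z\in X,\ R_z\le R_x,\ |\mathcal{K}(x,z)|\ge2\delta R_x^{-D}\}.
\]
For $v=x-z\in E_x$, Theorem \ref{t:weyl} and \eqref{e:product} give $H_{R_z}(P_x(v+\cdot)-P_z)\le\delta^{-C}$. Suppose that $|E_x|\ge\delta R_x^D$. Then Lemma \ref{l:translates}, with $\delta^C$ in place of $\delta$, produces a point $z$ with
\[
2^{s-1}\le H_{R_z}(P_z)\le\delta^{-C_1},\qquad C_1=C_1(d,D).
\]
We choose $\delta:=2^{-s/(2C_1)}$, which makes this impossible. Hence $|E_x|<\delta R_x^D$.

By H\"older's inequality, the inner sum in \eqref{e:TT} is therefore
\[
\lesssim\delta Mg(x)+R_x^{-D}\sum_{v\in E_x}|g(x-v)|\lesssim\delta^{1/3}\big(M(|g|^{3/2})(x)\big)^{2/3}.
\]
As $M$ is bounded on $\ell^{4/3}$, we conclude that $\|T^*g\|_2^2\lesssim\delta^{1/3}\|g\|_2^2$.
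\end{proof}

\section{Analytic Estimates}\label{s:an}

It remains to estimate $\mathcal{R}_s$.

\begin{proposition}\label{p:rat}
For all $s\ge0$, $1<p<\infty$ and $\epsilon>0$,
\begin{align}
\|\mathcal{R}_sf\|_p&\lesssim_{p,\epsilon}2^{\epsilon s}\|f\|_p,\label{e:lp}\\
\|\mathcal{R}_sf\|_2&\lesssim2^{-cs}\|f\|_2.\label{e:l2}
\end{align}
\end{proposition}

We prepare for \eqref{e:l2} with two routine lemmas. Call a function $u$ on $\Z^D$ \emph{adapted to the scale} $R\ge1$ if
\[
|u(m)|+R\,\Delta u(m)\lesssim R\,(R+|m|)^{-D-1}.
\]

\begin{lemma}\label{l:tails}
If $u$ is adapted to the scale $R$, and $A\in\PP$ has $H_R(A)\ge2^{s-1}$, then
\[
|u^A*f|\lesssim(\mathcal{M}_sf\cdot Mf)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi_k:=\chi(\cdot/(2^kR))$ for $k\ge0$, and let $\chi_{-1}:=0$. Then $u=\sum_{k\ge0}u_k$, where $u_k:=(\chi_k-\chi_{k-1})u$. Each $u_k$ is $O(1)$ times a $2^kR$-bump, and it also satisfies $|u_k|\lesssim2^{-k}(2^kR)^{-D}$. Since $H_{2^kR}(A)\ge2^{s-1}$,
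\[
|u_k^A*f|\lesssim\min\{\mathcal{M}_sf,\,2^{-k}Mf\}\le2^{-k/2}(\mathcal{M}_sf\cdot Mf)^{1/2}.
\]
Now sum over $k$.
\end{proof}

Fix a Schwartz function $\varphi$ on $\R^D$ with integral $1$ whose Fourier transform is supported in the unit ball. For $a\ge1$ and $m\in\Z^D$, put $\varphi_a(m):=2^{-aD}\varphi(2^{-a}m)$. This function is adapted to the scale $2^a$. By Poisson summation, $\sum_m\varphi_a(m)=1$, and $\widehat{\varphi_a}$ is supported in the ball of radius $2^{-a}$ about $0\in\T^D$.

The second lemma is the usual kernel estimate behind Cotlar's inequality.

\begin{lemma}\label{l:cotlar}
For $1\le a\le L$, the function $\eta_a:=K_L-K_a-\varphi_a*K_L$ is adapted to the scale $2^a$, uniformly in $a$ and $L$.
\end{lemma}

\begin{proof}
Put $R:=2^a$, $\omega(x):=(R+|x|)^{-D-1}$ and $V:=K_L-K_a$, so that
\[
\eta_a=\sum_n\varphi_a(n)\big(V-V(\cdot-n)\big)-\varphi_a*K_a.
\]
As a function on $\R^D$, $V$ satisfies $|\nabla V|\lesssim\omega$. Also $\omega(x-y)\le(1+|y|/R)^{D+1}\omega(x)$. By the mean value theorem,
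\[
|V-V(\cdot-n)|+R\,\Delta\big(V-V(\cdot-n)\big)\lesssim(1+|n|/R)^{D+2}R\,\omega.
\]
Summing against $|\varphi_a(n)|$ shows that the first term is adapted to the scale $R$.

For the second term, let $h$ be either $\varphi_a$ or $R(\varphi_a(\cdot+\ee_i)-\varphi_a)$. In both cases $|h|+R|\nabla h|\lesssim R\,\omega$ on $\R^D$. By \eqref{e:mult} and \eqref{e:cz},
\begin{align*}
|h*K_a(m)|&\le|h(m)||\widehat{K_a}(0)|+\sum_n|h(m-n)-h(m)||K_a(n)|\\
&\lesssim\omega(m)\Big(R+\sum_{0<|n|\le R}|n|^{1-D}\Big)\lesssim R\,\omega(m).\qedhere
\end{align*}
\end{proof}

\subsection{The Proof of Proposition \ref{p:rat}}

\begin{proof}[Proof of \eqref{e:lp}]
Let $\Phi$ be the set of functions $y\mapsto e(Q(y)/q)$ on $\Z^D$, where $q\le2^{s+1}$ and $Q$ is an integer polynomial of degree at most $d$. The coefficients of $Q$ matter only modulo $q$, so $|\Phi|\le2^{C(s+1)}$.

Let $A$ be as in \eqref{e:adm}, and let $x\in\Z^D$. Then $\phi(y):=e(A(x-y))$ belongs to $\Phi$, and
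\[
\big((K_b-K_a)^A*f\big)(x)=\big((K_b-K_a)*(\phi f)\big)(x).
\]
Hence $\mathcal{R}_sf\le2\max_{\phi\in\Phi}T_*(\phi f)$. Apply Corollary \ref{c:finite} with $r>1+C/\epsilon$.
\end{proof}

\begin{proof}[Proof of \eqref{e:l2}]
By monotone convergence we may restrict the supremum to $b\le L$, provided that our bounds do not depend on $L$. Let $\Theta\subset\T^D$ be the union of the groups $q^{-1}\Z^D/\Z^D$ over $q\le2^{s+1}$. Distinct points of $\Theta$ are at least $2^{-2s-2}$ apart, so the closed balls $B_\theta$ of radius $2^{-2s-4}$ about the points $\theta\in\Theta$ are disjoint. Define $g$ by
\[
\widehat g(\xi):=\sum_{\theta\in\Theta}\mathbf{1}_{B_\theta}(\xi)\,\widehat{K_L}(\xi-\theta)\,\widehat f(\xi).
\]
This function does not depend on $A$, $a$ or $b$, and $\|g\|_2\lesssim\|f\|_2$ by \eqref{e:mult}.

Let $A,a,b$ satisfy \eqref{e:adm}. The function $e(A(m))$ is $q$-periodic in each variable, so it has the form $\sum_{\theta\in\Theta}c_\theta e(\theta\cdot m)$. Since $\widehat{\varphi_a}(\cdot-\theta)$ is supported in $B_\theta$,
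\[
\sum_\theta c_\theta\,\widehat{\varphi_a}(\xi-\theta)\,\widehat{K_L}(\xi-\theta)\,\widehat f(\xi)=\sum_\theta c_\theta\,\widehat{\varphi_a}(\xi-\theta)\,\widehat g(\xi).
\]
This says that $(\varphi_a*K_L)^A*f=\varphi_a^A*g$. Consequently
\[
(K_L-K_a)^A*f=\varphi_a^A*g+\eta_a^A*f.
\]
The same identity holds with $b$ in place of $a$, and $H_{2^b}(A)\ge H_{2^a}(A)\ge2^{s-1}$. Subtract the two identities and apply Lemmas \ref{l:tails} and \ref{l:cotlar}:
\[
|(K_b-K_a)^A*f|\lesssim(\mathcal{M}_sg\cdot Mg)^{1/2}+(\mathcal{M}_sf\cdot Mf)^{1/2}.
\]
Now \eqref{e:l2} follows from the Cauchy--Schwarz inequality and Proposition \ref{p:avg}.
\end{proof}

\subsection{The Proof of Theorem \ref{t:main}}
Given $p$, choose $1<p_1<\infty$ and $0<\tau<1$ with $1/p=\tau/2+(1-\tau)/p_1$. By Propositions \ref{p:avg} and \ref{p:rat} and the bound $\mathcal{M}_sf\le Mf$, both $\mathcal{M}_s$ and $\mathcal{R}_s$ have norm $O(2^{-cs})$ on $\ell^2$ and norm $O_{p_1,\epsilon}(2^{\epsilon s})$ on $\ell^{p_1}$. Take $\epsilon=c\tau/2$, linearize the suprema, and interpolate:
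\[
\|\mathcal{M}_sf\|_p+\|\mathcal{R}_sf\|_p\lesssim_p2^{-c\tau s/2}\|f\|_p.
\]
Summing over $s$ in Proposition \ref{p:dec} proves the theorem.\qed

\appendix
\section{The Proof of Theorem \ref{t:weyl}}\label{s:app}

We use Weyl differencing and induct on $d\ge1$, with the convention $\mathscr{P}_{1,D}=\{0\}$. After discarding the constant term, write $Q(m)=\xi\cdot m+P(m)$ with $P\in\PP$. Put $\Sigma:=\sum_mw(m)e(Q(m))$, so that $|\Sigma|\ge\delta$.

\medskip
\noindent\emph{The nonlinear terms.} We claim that $H_R(P)\le\delta^{-C}$. For $d=1$ this is trivial. For $d\ge2$, expanding the square gives
\[
\delta^2\le|\Sigma|^2\le\sum_{|v|\le2R}\Big|\sum_mw(v+m)\overline{w(m)}\,e\big(P(v+m)-P(m)\big)\Big|.
\]
The outer sum has $O(R^D)$ terms, each of size $O(R^{-D})$. So $\gtrsim\delta^2R^D$ of them have size $\gtrsim\delta^2R^{-D}$. The phases have degree at most $d-1$ in $m$. By \eqref{e:product} and the inductive hypothesis, $H_R(P(v+\cdot)-P)\le\delta^{-C}$ for each such $v$.

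Lemma \ref{l:translates} is available, because it depends on the theorem only in degree at most $d-1$. Applied with $P_v=P$, $r_v=R$ and $\delta^C$ in place of $\delta$, it proves the claim.

\medskip
\noindent\emph{The linear terms.} Write $P=A+S$ as in \eqref{e:split}, and put $u:=w^S$. By the mean value theorem, $\sum_m\Delta u(m)\lesssim(1+\|S\|_R)/R$. The substitution $m\mapsto m+q\ee_i$ leaves $e(A(m))$ unchanged, so
\[
\big(e(-q\xi_i)-1\big)\Sigma=\sum_m\big(u(m+q\ee_i)-u(m)\big)\,e\big(A(m)+\xi\cdot m\big).
\]
It follows that $\delta\|q\xi_i\|_\T\lesssim q(1+\|S\|_R)/R=H_R(P)/R$. Using this $q$ in the definition of $H_R(Q)$, we obtain
\[
H_R(Q)\le H_R(P)+R\sum_{i=1}^D\|q\xi_i\|_\T\lesssim\delta^{-1}H_R(P)\le\delta^{-C}.
\]
This closes the induction.\qed

\end{document}
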